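\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}
\title{Gaussian posets of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite poset is Gaussian if its $P$-partitions with parts at most $m$ are counted, for every $m$, by a product like MacMahon's box formula. Every connected Gaussian poset is conjectured to be minuscule. We prove this when neither the poset nor its dual has a forked tail of intermediate length, with no assumption on the number of minimal elements. This characterizes the minuscule posets of classical type. The proof expands the generating function at each of its zeros and shows that local irregularities create poles.
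\end{abstract}

\section{Introduction and the main results}

We study a converse to the hook product formulas for $P$-partitions. For a $d$-complete poset the generating function of all $P$-partitions is a product over hooks, by a theorem of Peterson and Proctor (see \cite{KY}). Okada \cite{Ok} and Ishikawa \cite{Is} studied a $(q,t)$-deformation of this formula. For the minuscule posets, which are $d$-complete, a product formula survives when the parts are bounded \cite{Pr}. Stanley, who introduced this property in \cite{St1}, asked whether any other connected poset has it \cite[Exercise~3.172]{St2}. Our Theorem~\ref{th:main} says that none does, within a class of posets containing all three infinite minuscule families. We do not settle the question in full.

In this section we recall the conjecture and state the results. In Section~\ref{sec:exp} we attach to each rank a power series whose coefficients must be bounded. In Section~\ref{sec:flat} we compute their polar parts when the lower ranks are already understood. In Section~\ref{sec:proof} we prove the theorem by induction on the rank.

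For a finite poset $P$ and $m\ge0$ put $\Omega_m(P;q)=\sum_\sigma q^{|\sigma|}$. The sum is over order-reversing maps $\sigma:P\to\{0,\dots,m\}$, and $|\sigma|=\sum_x\sigma(x)$.

\begin{definition}
$P$ is \emph{Gaussian} if there are positive integers $h_1,\dots,h_{|P|}$, its \emph{exponents}, such that
\[
\Omega_m(P;q)=\prod_i\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all }m\ge0 .
\]
\end{definition}

\begin{prop}[Stanley {\cite[Exercise~3.172]{St2}}]\label{pr:St}
A poset is Gaussian if and only if its connected components are. In a connected Gaussian poset all maximal chains have the same number $r$ of elements. Let $\rho$ be the rank function, with values $1,\dots,r$, and let $n_j$ be the number of elements of rank $j$. Then the exponents are the numbers $\rho(x)$, and $n_j=n_{r+1-j}$.
\end{prop}

It follows that the dual of a Gaussian poset is Gaussian.

The connected minuscule posets of \emph{classical type} are the rectangles (products of two chains), the shifted staircases $\delta_n=\{(i,j):1\le i\le j\le n\}$, and the double-tailed diamonds. A double-tailed diamond is the ordinal sum of a chain, a two-element antichain, and a second chain of the same length. There are two more connected minuscule posets, of types $E_6$ and $E_7$. Proctor \cite{Pr} proved that all of these are Gaussian. For rectangles and shifted staircases this amounts to the formulas of MacMahon and of Bender and Knuth.

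\begin{conjecture}[see {\cite[Remark~7.2]{RS}}, \cite{MP}]\label{conj}
Every connected Gaussian poset is minuscule.
\end{conjecture}

\begin{definition}
A \emph{forked tail of length $T$} is a chain $x_1\lessdot\dots\lessdot x_T$ with the following properties. The element $x_1$ is minimal. For $i<T$, the only upper cover of $x_i$ is $x_{i+1}$, and the only lower cover of $x_{i+1}$ is $x_i$. The element $x_T$ has at least two upper covers. The tail is \emph{intermediate} if $3\le T<(r-1)/2$.
\end{definition}

The forked tails of rectangles, shifted staircases and double-tailed diamonds have lengths $1$, $2$ and $(r-1)/2$. Those of the two exceptional posets are intermediate.

\begin{theorem}\label{th:main}
Let $P$ be a connected Gaussian poset.
\begin{enumerate}
\item[(1)] If $P$ has no forked tail of length at least $3$, then $P$ is a rectangle or a shifted staircase.
\item[(2)] If neither $P$ nor its dual has an intermediate forked tail, then $P$ is a minuscule poset of classical type.
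\end{enumerate}
\end{theorem}

The main difficulty is that $P$ may have many minimal elements. Disjoint unions of minuscule posets are Gaussian, so we must show that they cannot be spliced into a connected poset with the same generating function. The theorem also has a consequence whose hypothesis involves only the exponents.

\begin{corollary}\label{cor}
Let $P$ be a Gaussian poset, not necessarily connected, and let $\nu_j$ be the number of exponents equal to $j$. Then $\nu_3\le\nu_1+\nu_2$. If equality holds, every component of $P$ is a rectangle or a shifted staircase.
\end{corollary}

Equality holds, for instance, if $P$ has the same functions $\Omega_m$ as a disjoint union of staircases $\delta_n$ with $n\ge3$ and rectangles with both sides at least $3$.

\section{The expansion at a rank}\label{sec:exp}

From now on $P$ is connected and Gaussian. Fix a rank $h$ and let $V$ be the set of elements of rank $h$. The \emph{distance} of $x$ is $|\rho(x)-h|$. The \emph{inner neighbours} of $x\notin V$ are its neighbours in the Hasse diagram that have smaller distance.

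Given $e:P\to\mathbb N$, draw an \emph{arrow} from $v$ to $y$ whenever $v$ is an inner neighbour of $y$ and $e(y)>e(v)$. An element outside $V$ is \emph{active} if it receives arrows from all its inner neighbours. We call $e$ a \emph{configuration} if
\begin{itemize}
\item every element outside $V$ that emits an arrow is active, and
\item no element of $V$ emits arrows both upwards and downwards.
\end{itemize}
Its \emph{cost} is $|e|=\sum_xe(x)$, and $x$ is \emph{excited} if $e(x)>0$. By induction on the distance, an active element at distance $j$ has value at least $j$. Hence the inner neighbours of an excited element at distance at least $2$ are excited.

Let $a$ be a variable and $b=1-a$. The weight $\wt(e)$ is the product of the following factors. Inactive elements outside $V$ contribute $1$.
\begin{center}
\begin{tabular}{l|cc}
 & emits an arrow & emits no arrow\\\hline
in $V$ & $a$ (upwards), $b$ (downwards) & $1$\\
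active, above $V$ & $a/b$ & $1/b$\\
active, below $V$ & $b/a$ & $1/a$
\end{tabular}
\end{center}
All degrees and asymptotics refer to $a\to\infty$. Thus $\wt(e)\sim\pm a^{\deg e}$, where $\deg e$ is the number of emitting elements of $V$ minus the number of active elements that emit no arrow.

\begin{prop}\label{pr:G}
Put $u=-a/b$. Then
\[
G_h:=\sum_eq^{|e|}\wt(e)=\frac{\prod_{\rho(x)>h}(1-uq^{\rho(x)-h})\prod_{\rho(x)<h}(1-u^{-1}q^{h-\rho(x)})}{\prod_x(1-q^{\rho(x)})}.
\]
In particular every coefficient of $G_h$ in $q$ is bounded as $a\to\infty$.
\end{prop}

The summation over ideals in the proof follows the idea behind Stembridge's enriched $P$-partitions \cite{Ste}.

\begin{proof}
In the incidence algebra of the lattice of order ideals put $A(z)(I,J)=z^{|J\setminus I|}$. Its inverse $B(z)$ has $B(z)(I,J)=(-z)^{|J\setminus I|}$ if $J\setminus I$ is an antichain, and $0$ otherwise. Now $\Omega_m$ is the $(\emptyset,P)$ entry of
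\[
A(q^m)\cdots A(1)=\bigl(B(q^{m+1})B(q^{m+2})\cdots\bigr)\bigl(\cdots A(q)A(1)\bigr).
\]
Therefore the identity
\[
\sum_{(I,\theta)}(-u)^{|I|}q^{\sum_x\theta(x)}=\prod_x\frac{1-uq^{\rho(x)-1}}{1-q^{\rho(x)}}
\]
holds for $u=q^{m+1}$, and so for all $u$. Here $I$ is an ideal, and $\theta\ge0$ is strictly increasing on $I$ and weakly decreasing on $P\setminus I$.

Replace $u$ by $uq^{1-h}$ and absorb the power of $q$ into $\theta$, so that $\theta\ge1-h$ on $I$. Put $e=\theta-\min(\rho-h,0)$, which is nonnegative. For fixed $e$, the monotonicity conditions and the condition that $I$ be an ideal say exactly this: for each cover $x\lessdot y$, if $\theta(x)<\theta(y)$ then $x\in I$, and otherwise $y\notin I$.

In terms of arrows, an element emitting upwards lies in $I$, and one emitting downwards does not. An inactive element lies in $I$ if it is below $V$, and not if it is above $V$. These conditions are consistent exactly when $e$ is a configuration. Active elements have $\theta\ge0$, so the condition $\theta\ge0$ on $P\setminus I$ is then automatic. Each element that is active or in $V$, and emits no arrow, may be placed in $I$ or not, and gives a factor $1-u$. Dividing by $(1-u)^{n_h}\prod_{\rho(x)<h}(-uq^{\rho(x)-h})$ gives the stated weights. Finally, $u\to1$ as $a\to\infty$.
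\end{proof}

We write $[q^na^d]$ for a coefficient of $G_h$ expanded at $a=\infty$. By Proposition~\ref{pr:G} it vanishes for $d\ge1$.

\begin{lemma}\label{lem:deg}
Every element of $P$ has at most two upper covers and at most two lower covers.
\end{lemma}

\begin{proof}
Let $y$ and $x$ run over the ranks $h+1$ and $h-1$, and let $d$ count inner neighbours. The coefficient of $q$ in $G_h$ is $n_h+\sum_ya^{d(y)}/b+\sum_xb^{d(x)}/a$. Since it is bounded,
\begin{equation}\label{eq:q1}
\sum_y(a+\dots+a^{d(y)-1})+\sum_x(b+\dots+b^{d(x)-1})\quad\text{is constant.}
\end{equation}
Suppose that the largest value $M$ of $d$ is at least $3$. The terms in $a^{M-1}$ can cancel only if $M$ is even. But then all contributions to $a^{M-2}$ are positive, a contradiction.
\end{proof}

A \emph{tip} is an element with exactly one lower cover. A \emph{pendant over} $v$ is a tip covering $v$. Dually, a \emph{pendant under} $v$ is a lower cover of $v$ that has no other upper cover. An \emph{upper corner} is an element with two lower covers and a pendant over it. \emph{Lower corners} are defined dually.

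Let $U_h$ be the multigraph on $V$ whose edges are the elements of rank $h+1$ with two lower covers. Define $D_h$ dually, using rank $h-1$. By \eqref{eq:q1} the two graphs have equally many edges. An edge of $U_h$ and an edge of $D_h$ with the same ends form a \emph{diamond}. After removing as many diamonds as possible, call the remaining edges of $U_h$ \emph{red} and those of $D_h$ \emph{blue}. They form a graph $\Gamma_h$. Rank $h$ is \emph{flat} if $\Gamma_h$ has no edges and $D_h$ is a disjoint union of paths. Rank $1$ is flat.

Suppose that the ranks $1,\dots,k-1$ are flat. By induction, each element of rank at most $k$ lies above exactly one minimal element. Those above a given minimal element form a \emph{strip}. A strip meets each rank $j\le k$ in one path of $D_j$, and tips occur only at the ends of these paths.

A \emph{segment} of a configuration is a connected component of the graph formed by the arrows leaving $V$. It is \emph{closed} if it is a path containing no pendant over or under $V$. In a segment, the number of elements of $V$ minus the number of active elements is $1$ if the segment is closed, and at most $0$ otherwise. Hence
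\begin{equation}\label{eq:deg}
\deg e\le c(e)+s(e).
\end{equation}
Here $c(e)$ is the number of closed segments. The term $s(e)$ is the number of emitting elements at distance $1$, minus the number of active elements at distance at least $2$ that emit no arrow.

\begin{lemma}\label{lem:chains}
Suppose that each element of rank at most $k$ lies above only one minimal element. Then no element of rank $k+1$ covers two elements whose principal ideals are disjoint chains.
\end{lemma}

\begin{proof}
Take $h=1$ and a configuration $e$. Orient each edge of the Hasse diagram along its arrow if it has one, and downwards otherwise. This orientation is acyclic, and $\deg e$ is $n_1$ minus the number of sinks. If $\deg e>0$, directed paths from two different minimal elements reach the same sink. One of these paths contains an element above two minimal elements.

The inequality $e(z)\ge\rho(z)-1$ holds along both paths. It passes from $z$ to each lower cover, since that cover is active, is minimal, or has value at least $e(z)$. So it holds on the principal ideal of some $y$ that is minimal among the elements above two minimal elements. The two lower covers of $y$ have disjoint principal ideals, whence $|e|\ge(\rho(y)-1)^2\ge k^2$.

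Equality holds only if $y$ is as in the statement, $e=\rho-1$ on its ideal, and $e=0$ elsewhere. Each such $e$ is a configuration, of weight $a^2(a/b)^{2k-2}/b\sim-a$. Since $[q^{k^2}a]=0$, there is no such $y$.
\end{proof}

Next take $h=k$, where the ranks $1,\dots,k-1$ are flat. For $S\subseteq V$ let $\mu(S)$ be the sum over the matchings of $U_k\sqcup D_k$ avoiding $S$, with weight $-t$ for an edge of $U_k$ and $t$ for an edge of $D_k$. Diamonds cancel, so we may equally use matchings of $\Gamma_k$. An edge or a vertex inside $\mu(\cdot)$ stands for its vertex set.

Let $\pi(v)$ be the number of pendants over or under $v$. Let $\kappa(\eps)$ be the number of pendants over $\eps$ if $\eps\in U_k$, and under $\eps$ if $\eps\in D_k$. For $v\in V$ put
\[
\St(v)=\sum_Et^{|E\cap U_k|}(-t)^{|E\cap D_k|}\,\mu(v\cup E),
\]
where $E$ runs over the sets of edges at $v$ with distinct other ends.

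\begin{lemma}\label{lem:Z}
The matching polynomial of each component of $\Gamma_k$ equals $1$. Moreover, for some polynomial $R(t)$, the polynomial
\begin{align*}
Z(t)={}&\sum_v\St(v)-\sum_v\pi(v)\mu(v)-\sum_{\eps\in U_k}\mu(\eps)-2\sum_{\eps\in D_k}\mu(\eps)\\
&+t\sum_{\{\eps,\eps'\}\subseteq U_k}\mu(\eps\cup\eps')-t\sum_{\{\eps,\eps'\}\subseteq D_k}\mu(\eps\cup\eps')\\
&-t\sum_{\eps\in U_k}\kappa(\eps)\mu(\eps)+t\sum_{\eps\in D_k}\kappa(\eps)\mu(\eps)+t^2(1-t)R(t)
\end{align*}
is constant. The pairs $\{\eps,\eps'\}$ are those with exactly one common end.
\end{lemma}

\begin{proof}
Put $a=t/q$. By Proposition~\ref{pr:G}, $G_k=1+q\cdot\mathrm{const}+O(q^2)$. By \eqref{eq:deg}, $|e|-\deg e$ is at least the sum of three nonnegative numbers: the cost on $V$, the cost at distance $1$ minus $c(e)$, and the cost at distance at least $2$ minus $s(e)$.

All three vanish only if $e$ is the indicator function of a matching. The edges have weights $qa^2/b=-t-q+O(q^2)$ and $qb^2/a=t-2q+O(q^2)$. At order $q^0$ we get $\mu(\emptyset)=1$. A product of polynomials with constant term $1$ equals $1$ only if each factor does, which gives the first assertion.

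At order $q$, matchings give the third and fourth sums. Any other contribution is a matching together with exactly one of the following features.
\begin{itemize}
\item A vertex $v$ of value $1$, with some inactive edges at $v$ of value $1$. This gives $\St(v)$.
\item An excited pendant at $v$. This gives $-\mu(v)$.
\item An edge of value $2$. These give $t\frac{d}{dt}\mu(\emptyset)=0$ in total.
\item Two edges forming one segment. These give the fifth and sixth sums.
\item A pendant over or under an excited edge. These give the last two sums.
\item An element at distance $2$ whose inner neighbours are disjoint edges. It lies above $V$, because rank $k-1$ is flat. Its values $1$ and $2$ give $t^2$ and $-t^3$, times the same factor $\mu$.\qedhere
\end{itemize}
\end{proof}

An \emph{elbow} is a component $v_1v_2v_3$ of $\Gamma_k$ consisting of a blue edge $v_1v_2$ and a red edge $v_2v_3$. Its factor in $\mu(S)$ is $1-t$ if $S$ meets it in $\{v_1\}$, is $1+t$ if $S$ meets it in $\{v_3\}$, and is $1$ otherwise. Pairs of two diamonds cancel in $Z$. Up to constants, the first six sums in $Z$ therefore receive the following contributions.
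\begin{equation}\label{eq:table}
\begin{array}{l|c}
\St(v_1)+\St(v_2)+\St(v_3)&-t^2\\
\text{a pendant at $v_1$, at $v_3$}&t,\ -t\\
\text{a diamond from $v_1$, from $v_3$, to an isolated vertex of $\Gamma_k$}&2t,\ -2t\\
\text{a diamond on $v_2v_3$, on $v_1v_3$}&-t,\ 0\\
\text{a diamond joining the vertices $v_1$ of two elbows}&4t-t^2
\end{array}
\end{equation}

\section{Poles at a flat rank}\label{sec:flat}

In this section the ranks $1,\dots,h$ are flat and $k=h+1$. Each edge $\eps$ of the paths on $V$ is a diamond, with top $y_\eps$ and bottom $x_\eps$. All other elements at distance $1$ are pendants over or under $V$.

An element at distance $2$ with two inner neighbours is \emph{near} if these have a common neighbour in $V$, and \emph{far} otherwise. An \emph{arch} is a near element neither of whose inner neighbours is a pendant over or under $V$. Below $V$ there are no far elements, and any two adjacent edges have exactly one arch. Above $V$ an arch may be missing or doubled. The red edges of $\Gamma_k$ are the far elements and the second copies of near elements.

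A configuration is \emph{one-sided} if $x_\eps$ and $y_\eps$ are never both excited. If they are, both ends of $\eps$ are excited too. So every configuration of cost at most $3$ is one-sided, and the exceptions of cost $4$ have weight $1$.

In a one-sided configuration, join two excited elements outside $V$ if one covers the other, or if both receive an arrow from the same vertex of $V$. The resulting components are the \emph{clusters}. The weight factors over the clusters, an emitting vertex being counted with the cluster it points to. The bound \eqref{eq:deg} holds for each cluster.

Suppose that some elements above $V$ are matched with elements below $V$, compatibly with inner neighbours and with $y_\eps\leftrightarrow x_\eps$. A cluster consisting of matched elements is \emph{reversible}. Moving its values to the other side gives another one-sided configuration, and interchanges $a$ and $b$ in its weight. These \emph{reflections} commute with each other.

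If $f(a,b)$ has degree at most $1$, then $f(a,b)+f(b,a)$ is bounded. So, after summing over reflections, reversible clusters of degree $1$ count as having degree $0$. A cluster with no element at distance $2$ has degree at most $0$, unless it is a closed segment. In that case it has degree $1$ and is reversible.

\begin{lemma}\label{lem:corner}
Suppose that each strip has at most one pendant under the elements $x_\eps$, and that such a pendant occurs only at the first edge $\eps_1$ of the path $\eps_1,\eps_2,\dots$. Then:
\begin{enumerate}
\item[(1)] every far element covers two tips;
\item[(2)] in each strip, the elements $y_\eps$ have as many pendants over them as the $x_\eps$ have under them, and such a pendant lies over $y_{\eps_1}$ or $y_{\eps_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only clusters reaching distance $2$ matter. Put $c_\eps=\kappa(x_\eps)-\kappa(y_\eps)$. At cost $2$, a cluster of positive degree consists of $y_\eps$ or $x_\eps$ and a pendant. Its weight is $a^2/b\sim-a$ or $b^2/a\sim a$. Hence $0=[q^2a]=\sum c_\eps$.

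At cost $3$, degree $2$ arises only from a far element over some $y_\eps,y_{\eps'}$, with weight $a^4/b^2\sim a^2$. So no such element exists.

At cost $4$, the terms of degree $2$ are the following.
\begin{itemize}
\item Two clusters of cost $2$ on disjoint edges.
\item A far element of value $2$ over some $y_\eps$ and a tip. The weight is $\sim-a^2$.
\item An arch of value $2$, with weight $\sim-a^2$. This cancels against the same arch with value $1$ and its middle vertex in $V$ excited, which has weight $\sim a^2$.
\end{itemize}
Let $N$ be the number of far elements in the second item, and write $c_i=c_{\eps_i}$, or $0$ if there is no such edge. Using $\sum c_\eps=0$ we get
\[
0=-[q^4a^2]=N+\sum_{\text{strips}}\Bigl(\tfrac12(c_1+c_2)^2+\tfrac12\sum_{i\ge3}c_i^2+\sum_{i\ge2}c_ic_{i+1}\Bigr).
\]
Here $c_1\le1$ and $c_i\le0$ for $i\ge2$, so every term is nonnegative. Thus $N=0$, and on each strip $c$ is $0$ or $(1,-1,0,\dots)$.
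\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that no $x_\eps$ is a lower corner. Then any two adjacent edges have exactly one arch above $V$, no arch above $V$ has a pendant over it, and there are no far elements.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:corner}, no $y_\eps$ is an upper corner and far elements cover only tips. We first study the terms of degree at least $2$ and cost at most $6$.

\emph{Configurations that are not one-sided.} Four units of cost are spent on a diamond and its ends. Degree $2$ then requires cost $6$ and two closed segments, each created by one further unit at distance $1$. Interchanging $e(x_\eps)$ and $e(y_\eps)$ at one of these two units reverses the leading sign. So these terms cancel in degree $2$.

\emph{Clusters of degree at least $2$.} We use \eqref{eq:deg}. At cost at most $6$ we have $s\le1$. Equality needs an element $w$ at distance $2$, of value at least $2$, with two inner neighbours; these already cost $4$.

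A closed segment in such a cluster contains an inner neighbour of an excited near element. If the other inner neighbour is not in the segment, their common vertex in $V$ is excited. Each of the following cases therefore costs at least $7$.
\begin{itemize}
\item Two closed segments that are not joined by one arch. They use two elements at distance $2$. They also use either three elements at distance $1$ and two excited vertices, or four elements at distance $1$ and one more unit.
\item $s=1$, and a closed segment containing just one inner neighbour of $w$. The other is inactive, so it and the common vertex have values at least $e(w)\ge2$.
\item $s=1$, and a closed segment containing neither inner neighbour of $w$. This needs two more elements and one more unit.
\end{itemize}
Degree $3$ also costs at least $7$. So the cluster has degree $2$, and it contains an arch $w$ with inner neighbours $y,y'$ and middle vertex $v$ of one of two kinds. With $m=\min(e(y),e(y'))$, these are:
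\begin{enumerate}
\item[(A)] $e(w)>m$, and $y,y'$ lie in one closed segment;
\item[(B)] $e(v)\ge m$, and $y,y'$ lie in two different closed segments.
\end{enumerate}
The arch $w$ is unique, unless a second copy of it is excited.

Replace $(e(v),e(w))$ by $(e(w)-1,e(v)+1)$. Those of $y,y'$ that received no arrow from $v$ become active and emit to $w$, and conversely. This exchanges (A) and (B). It multiplies the weight by $(a/b)^{\pm1}$ or $(a/b)^{\pm3}$, which tends to $-1$. The other clusters cost at most $2$, and the exchange commutes with their reflections.

So the terms of degree $2$ cancel, with two exceptions. The first is that two copies of $w$ are excited. The second is that $w$ has an outer neighbour whose value exceeds the new value of $w$. At cost at most $6$ this means that $e(y)=e(y')=1$, and that $w$ and a pendant beyond $w$ both have value $2$.

\emph{Four coefficients.} A cluster of degree $1$ that is not reversible has at least three elements. So $[q^5a^2]$ comes only from doubled arches $w,w'$. The values $(e(v),e(w),e(w'))=(1,1,1)$, $(0,2,1)$, $(0,1,2)$ give $1-1-1=-1$. Hence no arch is doubled.

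Now match each arch above $V$ with the arch below it. In $[q^3a]$ only the unmatched lower arches survive, each with weight $b^3/a^2\sim-a$. Hence no arch is missing.

A cluster of degree $1$ that is not reversible now costs at least $4$, or costs $3$ and needs an excited vertex. Two of them do not fit into cost $6$. So $[q^6a^2]$ comes only from the second exception, and each instance contributes $-1$. Hence no arch has a pendant beyond it.

Finally consider $[q^4a]$. Reversible clusters give bounded sums. This includes the arches of kinds (A) and (B), whose terms of degree $2$ have cancelled. The remaining terms of degree $1$ are of two sorts.
\begin{itemize}
\item A near element with exactly one pendant among its inner neighbours. It has value $2$, or it has value $1$ and the common vertex is excited. These two terms have opposite leading signs.
\item A far element of value $2$, with weight $a^2(a/b)^2/b\sim-a$.
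\end{itemize}
Hence there are no far elements.
\end{proof}

Call a strip \emph{switched} at rank $h$ if it has three elements of rank $h$, both ends are tips, $x_{\eps_1}$ is a lower corner, and $y_{\eps_2}$ is an upper corner.

\begin{lemma}\label{lem:even}
In the situation of Lemma~\ref{lem:corner}, assume the following.
\begin{itemize}
\item No far element joins two strips, and no arch is doubled.
\item The pendant of a lower corner $x_\eps$ has no pendant under it.
\item In each strip with corners at distance $1$, either they lie on the same edge, or the strip is switched and has no pendants over $V$.
\end{itemize}
Then no arch is missing, and the pendant of an upper corner $y_\eps$ has no pendant over it.
\end{lemma}

\begin{proof}
Modulo $q^4$, the series $G_h$ is a product over the strips. Set aside two kinds of configurations of cost $3$: those using a lower arch whose upper arch is missing, and those using an upper corner, its pendant, and a pendant over that. Each has weight $\sim-a$.

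What remains of each factor is bounded up to order $q^3$. In an unswitched strip, match the arches and the pendants of the corners; then all remaining clusters of positive degree are reversible and have degree $1$. In a switched strip, the half turn makes the remaining sum symmetric in $a$ and $b$, and its degree is at most $1$ by the proof of Lemma~\ref{lem:corner}. Since $[q^3a]=0$, nothing was set aside.
\end{proof}

\section{Proof by induction on the rank}\label{sec:proof}

\begin{prop}\label{pr:ind}
Let $1\le k<r$, and suppose that $P$ has no forked tail of length $T$ with $3\le T\le k-2$. Then no element of rank $k+1$ lies above two minimal elements. Suppose in addition that $k$ is odd, or that there is no forked tail of length $k-1\ge3$. Then the following hold.
\begin{enumerate}
\item[(F)] The ranks $1,\dots,k$ are flat.
\item[(C)] Let $h<k$. A strip either has no lower corner of rank $h-1$ and no upper corner of rank $h+1$, or it has exactly one of each. In the latter case $h$ is odd, each corner has one pendant, and the corners lie on the same edge unless the strip is switched at rank $h$.
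\item[(X)] The pendant of an upper corner of rank at most $k$ has no pendant over it.
\item[(D)] If $k$ is odd, every upper corner of rank $k+1$ covers a tip.
\end{enumerate}
\end{prop}

\begin{proof}
The case $k=1$ is clear. Let $k\ge2$ and $h=k-1$. By induction all four statements hold for $k-1$.

\emph{Step 1: lower corners.} Let $x$ be a lower corner of rank $j\le h$. If $x$ lies on an edge of $U_j=D_j$, then it is an end of its path, with one pendant under it and one over it. So it is also an upper corner.

Otherwise $x$ is alone in its rank of the strip and has two pendants over it. By (C) it has only one lower cover. Descend from $x$ through elements that are alone in their ranks. If we met an element with two lower covers, it would be an upper corner violating (X). So $x$ is the end of a forked tail.

Consequently each strip has at most one lower corner of rank $j$. It has one pendant under it, and it is an end edge of the path in rank $j+1$. Its rank is even, unless it ends a forked tail of length $k-1$.

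We claim that for $j\le k-2$ the pendant $p$ under $x$ has no pendant under it. If $x$ ends a forked tail, then $j=2$ and $p$ is minimal. Otherwise apply (C) at rank $j-1$. In a switched strip, $p$ is an end and so a tip. In an unswitched strip, let $x'$ be the lower corner of rank $j-2$. If $x'$ ends a forked tail, both lower covers of $x$ are tips. If not, (X) shows that the pendant over $x'$ is covered only by $x$, so it equals $p$. In every case $p$ is a tip lying on an edge of $D_{j-1}$. Its lower cover has two upper covers, which proves the claim.

\emph{Step 2: statement} (C). By Step 1, Lemma~\ref{lem:corner} applies at rank $h$. Suppose that an upper corner lies on $\eps_2$. Then $h$ is odd, and by (D) for $k-1$ one end of $\eps_2$ is a tip. So the path has three vertices. Its other end is the pendant over $x_{\eps_1}$, so the strip is switched. This proves (C).

\emph{Step 3: $k$ odd.} No $x_\eps$ is a lower corner, so Lemma~\ref{lem:odd} applies. A red edge of $\Gamma_k$ is therefore a second copy of a near element covering a tip. Its ends have no other upper covers. No arch is missing, so its strip has at most three elements of rank $k$.

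By Lemma~\ref{lem:Z}, a component of $\Gamma_k$ has as many blue edges as red ones. So each nontrivial component is an elbow filling a whole rank of a strip, with a diamond on $v_2v_3$. By \eqref{eq:table}, if there are $N$ elbows, then $Z$ equals an affine function of $t$ plus $-Nt^2+t^2(1-t)R(t)$. Hence
\[
0=Z(1)-Z(0)-Z'(0)=-N .
\]
This proves (F), and with it the first assertion. Statement (D) follows from Lemma~\ref{lem:odd}. Statement (X) holds because there are no upper corners of rank $k$.

\emph{Step 4: $k$ even, first assertion.} The principal ideal of a tip of rank $k$ is a chain. Indeed, otherwise we could descend from it through tips to an upper corner. That corner has even rank, hence rank at most $k-2$, and it violates (X). Far elements cover two tips, so by Lemma~\ref{lem:chains} no far element joins two strips. This is the first assertion.

\emph{Step 5: $k$ even, the components of $\Gamma_k$.} Assume the additional hypothesis. By Step 1 there are no lower corners of rank $k-1$. A red edge is now of one of two kinds. It is a \emph{duplicate} if it is parallel to a diamond. It is a \emph{wrap} if it joins the two ends of a path with at least three vertices, both ends being tips. Two red edges that meet must be parallel wraps.

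Suppose that an upper corner $y$ of rank $k$ is not an end of its path. By (C) and (X) the path has three vertices: either the strip is switched at rank $h$, or $k=4$. At least one edge at $y$ is blue, and neither is duplicated. So by Lemma~\ref{lem:Z} there is a wrap. The component is an elbow with $v_1=y$, or a \emph{triangle} with two blue edges and two wraps. In a switched strip the end $y_{\eps_1}$ is not a tip, so this case cannot occur there. Hence switched strips have no pendants over rank $h$.

In all other strips no two blue edges meet, since their common vertex would have a pendant over it. Merge two parallel wraps into one edge. Each component is then an alternating path or cycle, say with $m$ edges of weights $c_it$. Here $c_i=\pm1$, except that $c_i=-2$ for a merged edge. The coefficients of $t$ and $t^2$ in its matching polynomial vanish, so
\[
\sum c_i=0,\qquad -\tfrac12\sum c_i^2-\sum_{i,j\text{ adjacent}}c_ic_j=0 .
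\]
Without a merged edge, the second expression is $m/2-1$ for a path and $m/2$ for a cycle. With a merged edge, the first equation forces a path with blue ends, and the second expression is $(m-1)/2>0$. So these components are elbows.

\emph{Step 6: $k$ even, conclusion.} Let $f(t)$ be the contribution of a component to the first six sums in $Z$, without its constant term. We split a term $4t-t^2$ of \eqref{eq:table} as $2t$ for each elbow and a separate $-t^2$.

For an elbow with a duplicate, $v_3$ is an end of its path, and
\[
f=-t^2+\bigl(\pi(v_1)+2\delta-1-\pi(v_3)\bigr)t .
\]
Here $\delta=1$ if $v_1$ lies on a diamond, and $\delta=0$ otherwise. If $\delta=1$, then $v_1$ is interior and $\pi(v_1)=0$. If $\delta=0$, then $v_1$ is an end, and $\pi(v_1)\le2$ by (C). So $f(1)\le-\pi(v_3)\le0$. If the duplicate is an arch, then $v_3$ is not a tip, so $\pi(v_3)=1$ and $f(1)<0$.

For an elbow with a wrap, $f=-t^2+\pi(v_1)t$. Here $\pi(v_1)\le1$, and $\pi(v_1)=0$ unless the path has three vertices.

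For a triangle, the terms $\St$ give $-3t^2$, the blue pair gives $-t$, and the pendant over $y$ gives $2t$. So $f=t-3t^2$.

Thus $f(1)\le0$ always, and $f(1)=0$ implies $f'(0)=1$. Also $\mu(\eps)\ge0$ at $t=1$ for every $\eps\in U_k$, and $\kappa=0$ on $D_k$. The equation $Z(1)=Z(0)$ therefore forces $f(1)=0$ for every component. It also forces $\mu(\eps)=0$ at $t=1$ whenever $\kappa(\eps)>0$.

In particular no arch is doubled. So Lemma~\ref{lem:even} applies. It gives (X), and it shows that no arch is missing.

Suppose that $\Gamma_k$ has an edge. Then $Z'(0)=0$ gives $\sum_{\eps\in U_k}\kappa(\eps)>0$. An edge with $\kappa(\eps)>0$ has $\mu(\eps)=0$ at $t=1$, so it meets some elbow in $v_1$ only. That elbow has a duplicate, since an elbow with a wrap and $f(1)=0$ fills its path. So $v_1$ and $v_2$ are both interior vertices. The blue edge $v_1v_2$ is then a missing arch, a contradiction. This proves (F).
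\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) We may assume $r\ge2$. Apply Proposition~\ref{pr:ind} with $k=r-1$. Since $P$ is connected, it has one minimal element. If it has no forked tail, it is a chain, which is a rectangle.

Otherwise consider a rank with at least two elements. The next rank is determined by whether each end of the path has a pendant over it. Say that this side \emph{widens} if it has one, and \emph{narrows} if not. A side that widens just after narrowing creates an upper corner.

Suppose that the tail has length $1$. By (C) and Step 1 there are no corners. So each side widens for a while and then narrows, and $P$ stops when a single element is reached. Thus $P$ is a rectangle.

Suppose that the tail has length $2$, so that $n_{r-1}=n_r=1$. By (C) there is one upper corner at each of the ranks $4,6,\dots$, until a corner is alone in its rank. By (X) its pendant is then the top of $P$. If $P$ is never switched, one side alternately narrows and widens, while the other widens for a while and then narrows. Thus $P$ is a shifted staircase.

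At the first switch the second side has always widened, and the rank has three elements. So the switch occurs at rank $5$. By (C) and (X) the ranks $6,\dots,9$ then have $2,2,1,1$ elements. The poset is obtained from $\delta_5$ by reversing the order in which the upper half is attached to the middle rank $(3,3),(2,4),(1,5)$. It has the same exponents as $\delta_5$.

Let $L(i,j,l)$ count the order-preserving maps from the lower four ranks to $\{0,1,2\}$ that are compatible with the values $i,j,l$ on the middle rank. Put $\Delta(i,j,l)=L(i,j,l)-L(l,j,i)$. Then
\[
\Omega_2(P;1)-\Omega_2(\delta_5;1)=-\tfrac12\sum_{i,j,l}\Delta(i,j,l)\,\Delta(2-i,2-j,2-l).
\]
Since $L$ depends only on $\min(i,j)$ and $\min(j,l)$, a term vanishes unless $j$ lies strictly between $i$ and $l$. From $L(0,1,2)=2$ and $L(2,1,0)=3$ we see that the difference is $1$. This is impossible, because both posets are Gaussian with the same exponents.

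(2) Apply Proposition~\ref{pr:ind} to $P$ and to its dual. Every rank other than $(r+1)/2$ is flat. If $r$ is odd, no element of rank $(r+3)/2$ lies above two minimal elements. In a flat rank, two elements with a common upper cover have a common lower cover. So no element of $P$ lies above two minimal elements, and $P$ has a least element.

If its forked tail is absent or has length at most $2$, part (1) applies. Otherwise the tail has length $T\ge(r-1)/2$. We have $n_j=1$ for $j\le T$ and $n_{T+1}=2$. The symmetry $n_j=n_{r+1-j}$ forces $r=2T+1$, so $P$ is a double-tailed diamond.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Proposition~\ref{pr:St} we may work in one component. If $r\le2$, the inequality is strict. Otherwise the ranks $1$ and $2$ are flat, by Proposition~\ref{pr:ind} with $k=2$. Each of the $n_1$ strips gains at most one element from rank $2$ to rank $3$, so $n_3\le n_1+n_2$. If equality holds, every strip gains an element. Then there is no forked tail of length at least $3$, and Theorem~\ref{th:main}(1) applies.
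\end{proof}

\noindent{\bf Concluding Remarks}
Conjecture~\ref{conj} is not proved here for posets with intermediate forked tails. The results of Section~\ref{sec:exp} hold for every connected Gaussian poset, but the induction uses the hypothesis in two ways. It confines the corners to even ranks, so that Lemma~\ref{lem:odd} and Lemma~\ref{lem:chains} can be used in turn. It also excludes a chain of two pendants under a lower corner, whose contribution to $[q^3a]$ has the sign opposite to those in Lemma~\ref{lem:even}. Higher coefficients of $G_h$ appear to be needed to separate such terms.

\end{document}
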